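\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{\mathrm{Lip}}}
\newcommand{\het}{\mathrm{het}}
\newcommand{\amp}{\mathrm{amp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct construction of modulating traveling fronts in a dispersive Swift-Hohenberg equation with a conservation law}
\author{Claude}
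\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hilder's existence theorems for modulating traveling fronts in a dispersive Swift-Hohenberg equation coupled to a conservation law.
The original proof uses a center manifold reduction and analyzes a different reduced system in each of five parameter regimes.
Here, all five regimes follow from one contraction argument in a Banach algebra of front-shaped functions.
The conservation law is solved by a bounded Fourier multiplier, and the periodic wave behind the front is obtained together with the front.
In the two regimes where the known result rests on a numerically supported hypothesis, we also verify the hypothesis for large rescaled speeds.
\end{abstract}

\section{Introduction}

When a homogeneous state loses stability to a periodic pattern, the pattern often takes over by invasion: an interface moves into the unstable state and leaves the pattern behind \cite{vS03}.
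In free-surface flows on an incline, this happens in the presence of a conserved quantity and without reflection symmetry.
As a model for this situation, Hilder \cite{Hil22} studied the system
\begin{subequations}\label{eq:sys}
\begin{align}
\partial_t u &= -(1+\partial_x^2)^2u+\eps^2\alpha_0u+c_u\partial_x^3u+uv+u\partial_xu-u^3,\\
\partial_t v &= \partial_x^2v+c_v\partial_xv+\gamma_1\partial_x^2(u^2)+\gamma_2\partial_x(u^2)
\end{align}
\end{subequations}
for real-valued $u,v$ on the line, where $\alpha_0>0$, $c_u,c_v,\gamma_1,\gamma_2\in\R$ and $\eps>0$ is small.

A \emph{modulating traveling front} with speed $c$ is a solution that depends only on $\xi=x-ct$ and $p=x-c_pt$, is $2\pi$-periodic in $p$, and satisfies
\[
\lim_{\xi\to-\infty}(u,v)=(u_{\mathrm{tw}},v_{\mathrm{tw}})(p),\qquad \lim_{\xi\to+\infty}(u,v)=(0,0).
\]
Here $(u_{\mathrm{tw}},v_{\mathrm{tw}})$ is a non-constant periodic traveling wave of \eqref{eq:sys} with phase velocity $c_p$.
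The front is called \emph{reversed} if the two limits are exchanged.
Shifting $\xi$ and $p$ turns each front into a two-parameter family.

\subsection{Linear velocities and parameter regimes}

At $\eps=0$, the critical mode $e^{ix}$ of the $u$-equation has phase velocity $c_u$ and group velocity $3c_u$, while long waves in $v$ move with velocity $-c_v$.
The speed $c$ may depend on $\eps$, and we write $c^0$ for its limit as $\eps\to0$.
As in \cite{Hil22}, we always assume $c^0\neq c_u$ and consider the following regimes, in which $c_0\neq0$ and $\gamma_2^0$ are constants.
\begin{center}
\begin{tabular}{c|l|l}
Scenario & speed & further conditions\\ \hline
I & $c^0\notin\{3c_u,-c_v\}$ & \\
II & $c=3c_u+\eps c_0$ & $3c_u\neq-c_v$\\
III & $c=-c_v+\eps^2c_0$ & $3c_u\neq-c_v$, \ $\gamma_2=0$\\
IV & $c=-c_v+\eps c_0$ & $3c_u\neq-c_v$, \ $\gamma_2=\eps\gamma_2^0$\\
V & $c=3c_u+\eps c_0$ & $3c_u=-c_v$, \ $\gamma_2=0$
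\end{tabular}
\end{center}
In Scenario IV, we require that the pattern bifurcates supercritically, that is,
\begin{equation}\label{eq:super}
3+\frac{1}{9+4c_u^2}+\frac{2\gamma_2^0}{c_0}>0.
\end{equation}
Remark \ref{rem:IV} compares this with the corresponding condition in \cite{Hil22}.

\subsection{Existence of modulating traveling fronts: results, strategy and earlier work}

We prove the two main results of \cite{Hil22}, Theorems 1.4 and 1.5 there.
Precise versions, including the asymptotics of the fronts, are given in Theorems \ref{thm:general}, \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:main1}
In Scenarios I, III and IV, the system \eqref{eq:sys} has a family of modulating traveling fronts whenever $\eps$, $|\gamma_1|$ and $|\gamma_2|$ are small enough. The fronts are reversed if $c<3c_u$.
\end{theorem}

\begin{theorem}\label{thm:main2}
The same is true in Scenarios II and V if the limiting Ginzburg-Landau equation has a heteroclinic orbit from the pattern to zero and zero is a hyperbolic sink. This hypothesis is satisfied if $|c_0|$ is large.
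\end{theorem}

The last sentence of Theorem \ref{thm:main2} is supported only numerically in \cite{Hil22}.
For the remaining values of $c_0$, the hypothesis stays a hypothesis here, too.

The proof in \cite{Hil22} follows the spatial dynamics method of Eckmann and Wayne \cite{EW91}, as do the constructions for related models in \cite{HS99,FH15,Hil20,HJ25,HJ26}.
It first obtains the periodic waves from a center manifold.
It then locates the spectrum of a first order system in $\xi$ and reduces this system to a second center manifold, whose dimension depends on the scenario.
Five reduced systems are derived, and their heteroclinic orbits are continued by transversality or by geometric singular perturbation theory.
We are not aware of another proof.

We solve the profile equation on the whole line instead, using three observations.
\begin{enumerate}
\item Functions that vanish at $+\infty$ and have an exponentially localized \emph{derivative} form a Banach algebra, on which Fourier multipliers are controlled by Plancherel's theorem. Its elements may have any limit at $-\infty$, so the periodic wave need not be known in advance.
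\item On this algebra the conservation law reads $v=K(u^2)$, and $K$ stays bounded as $c$ approaches $-c_v$ in Scenarios III--V. With the slow variable $X=\eps^2\xi/(c-3c_u)$, all scenarios and both orientations of the front become perturbations of one scalar equation.
\item The linearization of this equation is surjective. Since the front ends in a sink, the linearized equation can simply be integrated forward in $X$.
\end{enumerate}
Apart from Plancherel's theorem, Young's inequality and linear ODE theory, Theorem \ref{thm:main1} then needs only the contraction principle.
Theorem \ref{thm:main2} also uses that convergence to a hyperbolic equilibrium of an ODE is exponential.
No result of \cite{Hil22} is used.

Several of the ingredients are known.
The first construction of modulating fronts, by Collet and Eckmann \cite{CE86} for the Swift-Hohenberg equation, was already a direct perturbation of the front of an amplitude equation.
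Rescaling a Fourier multiplier so that it converges in operator norm is the method of Friesecke and Pego \cite{FP99}.
Scheel and Tao \cite{ST19} use it as a substitute for center manifolds, and it is applied to lattice fronts in \cite{HJM25}.
Exponential weights that restore Fredholm properties in the presence of a conservation law appear, for example, in \cite{GS15}, and our function space is a cutoff-free form of the usual far-field/core decomposition.
The coordinates in Lemma \ref{lem:het} are standard for Ginzburg-Landau fronts \cite{vSH92,GS14}, and the last step of Lemma \ref{lem:persist} is the argument behind Graves' theorem \cite{Gra50}.

\subsection{Outline}

Section \ref{sec:linear} introduces the rescaled problem and the function spaces, and estimates the symbols.
Section \ref{sec:reduced} derives a scalar reduced equation.
In Section \ref{sec:fronts} we solve it and read off the five scenarios.

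\section{Rescaled problem and linear estimates}\label{sec:linear}

In every scenario, $\delta:=c-3c_u$ and $\sigma:=c+c_v$ are non-zero for small $\eps>0$. We put
\[
\mu=\frac{\eps^2}{\delta},\qquad \nu=\frac{\eps^2}{\delta^2},\qquad \rho=\frac{\gamma_2}{\sigma},\qquad \tau=\frac{\sigma}{\mu},\qquad d=4+3ic_u.
\]
Until Section \ref{sec:A}, the scenarios play no role. We only fix $\Lambda\geq1$ and assume
\begin{equation}\label{eq:standing}
|c|+|c-c_u|^{-1}+|\gamma_1|+|\rho|+\nu+|\tau|^{-1}\leq\Lambda.
\end{equation}
Constants $C$ are uniform in $\eps,c,\gamma_1,\gamma_2$ subject to \eqref{eq:standing}.
In particular, $|\gamma_2|\leq C$ and $|\mu|=\eps\sqrt\nu\leq C\eps$.
We take $\eps$ so small that $|\mu|\leq1$.

We look for solutions of the form
\[
(u,v)=(\eps U,\eps^2V)(X,p),\qquad X=\mu(x-ct),\qquad p=x-c_pt,\qquad c_p=c_u+\eps^2\omega,
\]
where $\omega\in\R$ is an unknown.
Then $\partial_x$ becomes $D:=\mu\partial_X+\partial_p$ and $\partial_t$ becomes $-cD+(c-c_p)\partial_p$. Hence \eqref{eq:sys} reads
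\begin{subequations}\label{eq:resc}
\begin{align}
LU&=\eps\,UDU+\eps^2(\alpha_0U+\omega\partial_pU+UV-U^3),\label{eq:U}\\
(-D^2-\sigma D+(c-c_p)\partial_p)V&=(\gamma_1D^2+\gamma_2D)(U^2),\label{eq:V}
\end{align}
\end{subequations}
with $L=(1+D^2)^2-c_uD^3-cD+(c-c_u)\partial_p$.
We always place the pattern at $X=-\infty$.
Since $\mu$ has the sign of $c-3c_u$, this gives a reversed front exactly if $c<3c_u$.

\subsection{Function spaces}

For $\eta>0$, let $L^2_\eta=L^2(\R,\cosh(2\eta X)\,dX)\subset L^1(\R)$ and
\[
E=\{f\in H^1_{\mathrm{loc}}(\R,\C): f'\in L^2_\eta,\ f(+\infty)=0\},\qquad \|f\|=\|f'\|_{L^2_\eta}.
\]
This is a Hilbert space.
Each $f\in E$ has a limit at $-\infty$ and satisfies $\|f\|_\infty\leq\|f'\|_{L^1}\leq C\|f\|$.
The product rule therefore gives $\|fg\|\leq C\|f\|\|g\|$.
Consequently,
\[
\cE=\Big\{U=\sum_{n\in\Z}U_n(X)e^{inp}: U_{-n}=\overline{U_n},\ \|U\|:=\sum_{n\in\Z}\|U_n\|<\infty\Big\}
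\]
is a real Banach algebra as well.
Its elements converge uniformly in $p$ as $X\to\pm\infty$, with limit zero at $+\infty$.

\begin{lemma}\label{lem:mult}
Let $M$ be a rational function that is bounded on $S=\{\lambda\in\C:|\Re\lambda|\leq\eta\}$.
Then $M(\partial_X)$ maps $E$ to $E$ with norm at most $\sup_S|M|$.
\end{lemma}

\begin{proof}
By partial fractions, $M(\partial_X)$ is a constant plus convolution with a kernel of size $\cO(e^{-\eta'|X|})$ for some $\eta'>\eta$.
It thus acts on bounded functions, commutes with $\partial_X$ and preserves the condition $f(+\infty)=0$.
After conjugation with $e^{\pm\eta X}$, it is the Fourier multiplier with symbol $\ell\mapsto M(i\ell\mp\eta)$.
Now apply Plancherel's theorem to $e^{\pm\eta X}f'$.
\end{proof}

We write $M$ for $M(\partial_X)$ when no confusion can arise.
If $M$ is the reciprocal of a polynomial, then $Mf$ is the unique bounded solution of the corresponding ODE.
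An operator acting on each Fourier mode $U_n$ by such a multiplier is bounded on $\cE$ if the symbols are bounded on $S$ uniformly in $n$.
All operators below have real coefficients in $(X,p)$, so they respect $U_{-n}=\overline{U_n}$.

\subsection{Symbol estimates}

On $e^{\lambda X+inp}$, the operator $D$ acts as multiplication by $\zeta=\mu\lambda+in$.
The left-hand sides of \eqref{eq:resc} have the symbols
\[
m_n(\zeta)=(1+\zeta^2)^2-c_u\zeta^3-c\zeta+i(c-c_u)n,\qquad g_n(\zeta)=-\zeta^2-\sigma\zeta+i(c-c_p)n.
\]
For the critical mode $n=1$, we use the polynomial
\[
P(\lambda):=1+\eps^{-2}m_1(\mu\lambda+i)=1-\lambda-\nu\lambda^2\big(d+(c_u-4i)\mu\lambda-\mu^2\lambda^2\big).
\]
We compare it with $P_*(\lambda):=1-\lambda-\nu_*d\lambda^2$, where $\nu_*\in[0,\Lambda]$.

\begin{lemma}\label{lem:symbols}
There is $\eta_0\in(0,1/(2\Lambda)]$ such that, for $|\Re\zeta|,|\Re\lambda|\leq\eta_0$ and $|c_p-c_u|\leq1/(2\Lambda)$,
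\begin{gather}
1+|\zeta|^4+|n|\leq C|m_n(\zeta)|\quad(n\neq\pm1),\qquad 1+|\zeta|^2+|n|\leq C|g_n(\zeta)|\quad(n\neq0),\label{eq:mg}\\
1+|\lambda|\leq C\min\{|P|,|P_*|\},\qquad |P^{-1}-P_*^{-1}|\leq C(\eps+|\nu-\nu_*|).\label{eq:P}
\end{gather}
\end{lemma}

\begin{proof}
For $|\Re\zeta|\leq1$ we have $\Re m_n\geq\frac12|\zeta|^4-C$ and $|m_n|\geq|c-c_u||n|-C(1+|\zeta|^4)$.
Hence $|\zeta|^4+|n|\leq C(1+|m_n|)$, and $|m_n|\leq1$ holds only on a compact set of $(\zeta,n,c)$.
By compactness, it remains to exclude zeros with $\zeta=ik$, $k\in\R$.
Such a zero has $\Re m_n=(1-k^2)^2=0$, and $m_n(\pm i)=i(c-c_u)(n\mp1)\neq0$.
The same argument applies to $g_n$, since $\Re g_n(ik)=k^2$ and $g_n(0)=i(c-c_p)n\neq0$.
This proves \eqref{eq:mg}.

Next, let $q(\lambda)=1+|\lambda|+\nu|\lambda|^2(1+|\mu\lambda|^2)$. For $\ell\in\R$ and $k=\mu\ell$,
\begin{equation}\label{eq:Paxis}
P(i\ell)=1-i\ell+\nu\ell^2\big((2+k)^2+ic_u(3+k)\big).
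\end{equation}
Outside any neighborhood of $k=-2$, the real part gives $1+\nu\ell^2(1+k^2)\leq C|P|$.
Near $k=-2$, the same bound follows from $\Re P\geq1$ and
\[
\Im P(i\ell)=\nu\ell^2\big(c_u(3+k)-\delta/k\big),
\]
because the bracket equals $(c-c_u)/2$ at $k=-2$.
Solving \eqref{eq:Paxis} for the term $i\ell$ then gives $|\ell|\leq C|P|$, and so $q(i\ell)\leq C|P(i\ell)|$.
For $|\Re\lambda|\leq1$, both $|P'(\lambda)|$ and $q(\lambda)$ are at most $Cq(i\Im\lambda)$.
Thus $q\leq C|P|$ on a narrow strip.
The same reasoning with $\mu=k=0$ applies to $P_*$.
Finally, $|P-P_*|\leq C(|\mu|+|\nu-\nu_*|)|\lambda|\,q(\lambda)$, and division by $|PP_*|$ completes the proof.
\end{proof}

From now on, $\eta\leq\eta_0$. The value of $\eta$ is fixed in Lemma \ref{lem:persist}, and constants may depend on it.

\section{The reduced equation}\label{sec:reduced}

\subsection{Solving the conservation law}

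Equation \eqref{eq:V} is solved by $V=K(U^2)$, where $K$ has the symbols $K_n=(\gamma_1\zeta^2+\gamma_2\zeta)/g_n(\zeta)$.
For $n\neq0$, \eqref{eq:mg} gives $|K_n|\leq C$ and $|\partial_\omega K_n|=\eps^2|nK_n/g_n|\leq C\eps^2$.
For $n=0$, a factor $\zeta$ cancels and
\begin{equation}\label{eq:K0}
K_0(\lambda)=-\rho+(\rho-\gamma_1)\frac{\lambda}{\lambda+\tau}.
\end{equation}
Since $\eta\leq|\tau|/2$, we have $|\lambda+\tau|\geq|\tau|/2$ and $|\lambda/(\lambda+\tau)|\leq3$ on $S$.
Therefore, $K$ is uniformly bounded on $\cE$ and has Lipschitz constant $\cO(\eps^2)$ with respect to $\omega$.

\subsection{Derivation of the reduced equation}

We write $\OL(s)$ for a map whose supremum and Lipschitz constant on the set under consideration are both at most $Cs$.
Because $E$ and $\cE$ are algebras, the product of an $\OL(s)$ and an $\OL(1)$ is an $\OL(s)$.
Set
\[
a_0=3+\frac1{9+6ic_u},\qquad h=\frac{-2\gamma_1+i\gamma_2}{2-i(c_u+c_v)},\qquad a=a_0-h,\qquad b=a+2\rho,
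\]
and define, for $A\in E$,
\[
B(A)=2K_0(|A|^2),\qquad \cN(A,\omega)=(1+\alpha_0+i\omega)A+AB(A)-a|A|^2A.
\]
We take $F=PA$ as the unknown rather than the amplitude $A$.
By \eqref{eq:P}, both $A$ and $A'$ are then bounded in $E$ in terms of $F$.

\begin{lemma}\label{lem:reduction}
Let $\cB\subset E\times\R$ be a ball. For small $\eps$ there is a map $\cF:\cB\to E$ of the form
\[
\cF(F,\omega)=F-\cN(A,\omega)+\OL(\eps),\qquad A=P^{-1}F,
\]
such that each zero of $\cF$ yields a classical solution $(U,V)\in\cE^2$ of \eqref{eq:resc} with
\begin{equation}\label{eq:UV}
U=2\Re(Ae^{ip})+\cO(\eps),\qquad V=B(A)+2\Re(hA^2e^{2ip})+\cO(\eps)\qquad\text{in }\cE.
\end{equation}
The limit of $(U,V)$ as $X\to-\infty$ is an $X$-independent solution of \eqref{eq:resc}.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\cE$ onto the modes $n\neq\pm1$.
By \eqref{eq:mg}, the operators $L^{-1}$, $DL^{-1}$ and $\partial_pL^{-1}$ are uniformly bounded on $\Pi\cE$.
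For $(F,\omega)\in\cB$ and $G$ in the unit ball of $\Pi\cE$, we set
\[
Y=2\Re(Ae^{ip}),\qquad W=L^{-1}(YDY+G),\qquad U=Y+\eps W,\qquad V=K(U^2).
\]
This makes sense because $YDY$ contains only the modes $0,\pm2$.
The right-hand side of \eqref{eq:U} is $\eps YDY+\eps^2Q$, where
\[
Q=WDY+YDW+\eps WDW+\alpha_0U+\omega\partial_pU+UV-U^3=\OL(1)
\]
as a function of $(F,\omega,G)$.
The left-hand side is $2\eps^2\Re((F-A)e^{ip})+\eps(YDY+G)$.
Hence \eqref{eq:U} is equivalent to
\[
G=\eps\,\Pi Q,\qquad F=A+Q_1,
\]
with $Q_1$ the first Fourier coefficient of $Q$.
For small $\eps$, the contraction principle solves the first equation by $G=G(F,\omega)=\OL(\eps)$.
We insert this solution and define $\cF=F-A-Q_1$.

It remains to expand $Q_1$. Since $A'=\OL(1)$ and $|\mu|\leq C\eps$,
\[
DY=2\Re(iAe^{ip})+\OL(\eps),\qquad YDY+G=2\Re(iA^2e^{2ip})+\OL(\eps).
\]
Let $M(\zeta)$ be one of the symbols $1/m_2$, $\zeta/m_2$ and $K_2|_{\omega=0}$.
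It is bounded on $|\Re\zeta|\leq\eta_0$, and by the maximum principle so is $(M(\zeta)-M(2i))/(\zeta-2i)$.
As $(A^2)'=\OL(1)$, Lemma \ref{lem:mult} gives
\[
M(\mu\partial_X+2i)A^2=M(2i)A^2+\OL(\eps).
\]
We have $m_2(2i)=9+6ic_u$ and $K_2|_{\omega=0}(2i)=h$. Thus, up to terms $\OL(\eps)$,
\[
W=2\Re\frac{iA^2e^{2ip}}{9+6ic_u},\qquad DW=2\Re\frac{-2A^2e^{2ip}}{9+6ic_u},\qquad V=B(A)+2\Re(hA^2e^{2ip}).
\]
This proves \eqref{eq:UV} and shows that
\[
Q_1=\frac{1-2}{9+6ic_u}|A|^2A+(\alpha_0+i\omega)A+AB(A)+(h-3)|A|^2A+\OL(\eps).
\]
Hence $A+Q_1=\cN(A,\omega)+\OL(\eps)$.

For fixed $\eps$, the polynomial $P$ has degree four.
Together with \eqref{eq:mg}, this shows that $\partial_pU$ and $D^jU$, $j\leq4$, belong to $\cE$.
The same then holds for $U^2$ and for $V=K(U^2)$, so the solution is classical.
If $f$ and $f'$ both lie in $E$, then $f'(-\infty)=0$.
We may therefore pass to the limit $X\to-\infty$ in \eqref{eq:resc}, which replaces $D$ by $\partial_p$.
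\end{proof}

If we drop the remainder in $\cF$ and replace $P$ by $P_*$, we obtain the map
\[
\cF_\amp(F,\omega)=F-\cN(P_*^{-1}F,\omega).
\]
For a zero of this map, $A=P_*^{-1}F$ and $B=B(A)$ solve the amplitude system
\begin{subequations}\label{eq:amp}
\begin{align}
\nu_*dA''+A'+(\alpha_0+i\omega)A+AB-a|A|^2A&=0,\\
(B+2\gamma_1|A|^2)'+\tau(B+2\rho|A|^2)&=0.\label{eq:ampB}
\end{align}
\end{subequations}

\section{Heteroclinic connections and modulating fronts}\label{sec:fronts}

By \eqref{eq:K0}, $B$ is close to $-2\rho|A|^2$ if $(\rho-\gamma_1)/\tau$ is small.
This leads to the scalar equation
\begin{equation}\label{eq:GL}
\nu_*dA''+A'+\beta A-b_*|A|^2A=0.
\end{equation}
Here $b_*\in\C$ is a reference value for $b$ with $\Re b_*>0$, and
\[
r_*=\sqrt{\alpha_0/\Re b_*},\qquad \omega_*=r_*^2\Im b_*,\qquad \beta=\alpha_0+i\omega_*=b_*r_*^2.
\]
We use the following property of the pair $(\nu_*,b_*)$.
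\begin{itemize}
\item[(H)] All roots of $\nu_*d\lambda^2+\lambda+\beta$ have negative real part, and \eqref{eq:GL} has a solution $A_*$ such that $(A_*,A_*')$ tends to $(r_*,0)$ as $X\to-\infty$ and to $(0,0)$ as $X\to+\infty$.
\end{itemize}

\subsection{Existence of heteroclinic orbits}

\begin{lemma}\label{lem:het}
If $\nu_*=0$, then \textup{(H)} holds. Whenever \textup{(H)} holds, $A_*\in E$ for all small $\eta$.
\end{lemma}

\begin{proof}
For $\nu_*=0$, the only root is $-\beta$, and the solutions in question are the translates and rotations of
\begin{equation}\label{eq:explicit}
A_*(X)=r_*\big(1+e^{2\alpha_0X}\big)^{-\beta/(2\alpha_0)}.
\end{equation}
Indeed, this function satisfies $A_*'/A_*=-\beta(1-|A_*|^2/r_*^2)$, and its derivative decays exponentially at both ends.

Now let $\nu_*>0$. At $+\infty$, the decay is exponential because the origin is a hyperbolic sink.
Near $-\infty$, the functions $s=|A_*|^2/r_*^2-1$ and $z=A_*'/A_*$ tend to zero and solve
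\[
s'=2(1+s)\Re z,\qquad \nu_*d(z'+z^2)+z=\beta s.
\]
The eigenvalues of the linearization of this system in $\R^3$ at zero are the roots of
\[
\nu_*^2|d|^2\lambda^3+8\nu_*\lambda^2+\big(1-2\nu_*\Re(\beta\bar d)\big)\lambda-2\alpha_0.
\]
At $\lambda=i\ell$, this polynomial has real part $-8\nu_*\ell^2-2\alpha_0<0$.
The equilibrium is thus hyperbolic, and $A_*'=zA_*$ decays exponentially.
\end{proof}

\subsection{Persistence and existence of modulating fronts}

Assume (H) and define the polynomial map $\cF_*:E\times\R\to E$ by
\[
\cF_*(F,\omega)=F-(1+\alpha_0+i\omega)A+b_*|A|^2A,\qquad A=P_*^{-1}F.
\]
By \eqref{eq:GL}, $F_*:=P_*A_*=(1+\beta)A_*-b_*|A_*|^2A_*$ lies in $E$, and $z_*=(F_*,\omega_*)$ is a zero of $\cF_*$.

\begin{lemma}\label{lem:persist}
Assume \textup{(H)}, let $\eta$ be small, and let $\cB$ be the unit ball around $z_*$.
Every map $\cG:\cB\to E$ for which $\cG-\cF_*$ has small enough supremum and Lipschitz constant has a zero $z(\cG)$.
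These zeros can be chosen such that $z(\cF_*)=z_*$ and $\|z(\cG)-z(\tilde\cG)\|\leq C\sup_{\cB}\|\cG-\tilde\cG\|$.
\end{lemma}

\begin{proof}
We first show that the derivative of $\cF_*$ at $z_*$ is surjective.
It sends $(P_*w,\tilde\omega)$ to $-(\cM w+i\tilde\omega A_*)$, where
\[
\cM w=\nu_*dw''+w'+\beta w-b_*\big(2|A_*|^2w+A_*^2\bar w\big).
\]
If $w$ and $\cM w$ lie in $E$, then so does $P_*w$.
It thus suffices to solve $\cM w+i\tilde\omega A_*=f$ with $(w,\tilde\omega)\in E\times\R$ for given $f\in E$.
The range contains $\cM A_*=-2b_*|A_*|^2A_*$ and $iA_*$.
Their limits at $-\infty$ are $-2\beta r_*$ and $ir_*$, which span $\C$ over $\R$ because $\Re\beta>0$.
We may therefore assume $f(-\infty)=0$.
Then $f(X)=\int_{-\infty}^Xf'=-\int_X^\infty f'$, and Young's inequality gives $f\in L^2_\eta$.

Write $\cM w=f$ as a real system $y'=J(X)y+\tilde f$, with $y=w$ if $\nu_*=0$ and $y=(w,w')$ otherwise.
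The matrix $J$ has limits $J_\pm$ at $\pm\infty$.
The eigenvalues of $J_+$ are the roots in (H) and their conjugates.
For small $\eta>0$, they have real part less than $-\eta$, and no eigenvalue of $J_-$ has real part $\eta$.
By Plancherel's theorem, $\partial_X-J_-$ has a bounded inverse on $L^2(\R,e^{-2\eta X}dX)$.
By a Neumann series, so does $\partial_X-J_--\mathbf 1_{X<X_0}(J-J_-)$ if $X_0$ is sufficiently negative.
This gives a solution $y$ on $(-\infty,X_0]$ with $e^{-\eta X}y\in L^2$, which we continue to $\R$ as a solution of the linear system.
On $[X_0,\infty)$, the forward evolution operator decays at some rate $\eta'>\eta$, since $J\to J_+$.
The variation of constants formula and Young's inequality give $e^{\eta X}y\in L^2(X_0,\infty)$.
Hence $y\in L^2_\eta$, and $y'\in L^2_\eta$ by the equation.
So $w\in E$, which proves surjectivity.

Since $E\times\R$ is a Hilbert space, the derivative has a bounded right inverse $R$.
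Consider $T_\cG(f)=f-\cG(z_*+Rf)$ for $f\in E$.
The smooth map $T_{\cF_*}$ vanishes at zero together with its derivative, so it has Lipschitz constant at most $1/4$ on a small closed ball around zero.
If $\cG-\cF_*$ is small enough, $T_\cG$ maps this ball into itself with Lipschitz constant at most $1/2$.
Its fixed point $f$ gives $z(\cG)=z_*+Rf$.
The fixed points of two such maps differ by at most $2\sup_\cB\|\cG-\tilde\cG\|$.
\end{proof}

We can now state the result that contains all five scenarios.

\begin{theorem}\label{thm:general}
Let $(\nu_*,b_*)$ satisfy \textup{(H)} and let $\Lambda\geq\max\{1,\nu_*\}$.
There is $\kappa>0$ with the following property. If \eqref{eq:standing} holds and
\[
e_1:=\eps+|\nu-\nu_*|\leq\kappa,\qquad e_2:=|b-b_*|+\frac{|\rho-\gamma_1|}{|\tau|}\leq\kappa,
\]
then \eqref{eq:sys} has a modulating traveling front with speed $c$, which is reversed if $c<3c_u$.
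Uniformly in $(\xi,p)$, it satisfies
\begin{equation}\label{eq:expansion}
\begin{split}
u&=2\eps\Re\big(A_\het(\mu\xi)e^{ip}\big)+\cO(\eps e_1),\\
v&=\eps^2B_\het(\mu\xi)+2\eps^2\Re\big(hA_\het(\mu\xi)^2e^{2ip}\big)+\cO(\eps^2e_1),\\
c_p&=c_u+\eps^2\omega_\het+\cO(\eps^2e_1).
\end{split}
\end{equation}
Here $r=\sqrt{\alpha_0/\Re b}$, $\omega_\het=r^2\Im b$, and $(A_\het,B_\het)$ is a solution of \eqref{eq:amp} with $\omega=\omega_\het$ that connects $(r,-2\rho r^2)$ at $X=-\infty$ to $(0,0)$ at $X=+\infty$.
Moreover, $\|A_\het-A_*\|\leq Ce_2$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:reduction} and \eqref{eq:P} give $\cF-\cF_\amp=\OL(e_1)$ on $\cB$.
With $A=P_*^{-1}F$, formula \eqref{eq:K0} gives
\begin{equation}\label{eq:diff}
\cF_\amp-\cF_*=(b-b_*)|A|^2A-2(\rho-\gamma_1)A\,(\partial_X+\tau)^{-1}(|A|^2)'.
\end{equation}
This is $\OL(e_2)$, because $A'=\OL(1)$ and $\|(\partial_X+\tau)^{-1}\|\leq2/|\tau|$.
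For small $\kappa$, Lemma \ref{lem:persist} provides zeros $(F_\het,\omega_\het)$ of $\cF_\amp$ and $(F,\omega)$ of $\cF$.
The first is $\cO(e_2)$-close to $z_*$, and the second is $\cO(e_1)$-close to the first.

Put $A_\het=P_*^{-1}F_\het$ and $B_\het=B(A_\het)$.
Then $A_\het(-\infty)=r_*+\cO(e_2)\neq0$.
Letting $X\to-\infty$ in \eqref{eq:amp} gives $B_\het(-\infty)=-2\rho|A_\het(-\infty)|^2$ and $\alpha_0+i\omega_\het=b|A_\het(-\infty)|^2$.
This determines $\omega_\het$ and $|A_\het(-\infty)|=r$.
A shift of $p$ by $\cO(e_2)$ makes $A_\het(-\infty)$ positive.

Finally, Lemma \ref{lem:reduction} turns $(F,\omega)$ into a solution of \eqref{eq:resc}, and \eqref{eq:expansion} follows from \eqref{eq:UV} and \eqref{eq:P}.
The solution tends to zero as $X\to+\infty$.
As $X\to-\infty$, it tends to a periodic traveling wave with $u_{\mathrm{tw}}=2\eps r\cos p+\cO(\eps e_1)$, which is not constant.
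\end{proof}

\begin{remark}\label{rem:local}
The proof works equally well if the last term of \eqref{eq:diff} is omitted from $\cF_\amp$.
Then \eqref{eq:expansion} holds with $B_\het=-2\rho|A_\het|^2$ and with $A_\het$ a heteroclinic solution of \eqref{eq:GL} for the coefficient $b$ in place of $b_*$.
The only change is that $|\rho-\gamma_1|/|\tau|$ is added to $e_1$, which costs nothing if $1/\tau=\cO(\eps)$.
\end{remark}

\subsection{Scenarios I, III and IV}\label{sec:A}

It remains to check the parameters. Their values, and our choices of $\nu_*$ and $b_*$, are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
Scenario & $\nu$ & $\rho$ & $\tau$ & $\nu_*$ & $b_*$\\ \hline
I & $\cO(\eps^2)$ & $\gamma_2/\sigma$ & $\sigma\delta/\eps^2$ & $0$ & $a_0$\\
III & $\cO(\eps^2)$ & $0$ & $c_0\delta$ & $0$ & $a_0$\\
IV & $\cO(\eps^2)$ & $\gamma_2^0/c_0$ & $c_0\delta/\eps$ & $0$ & $a_0+2\gamma_2^0/c_0$\\ \hline
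II & $c_0^{-2}$ & $\gamma_2/\sigma$ & $c_0\sigma/\eps$ & $c_0^{-2}$ & $a_0$\\
V & $c_0^{-2}$ & $0$ & $c_0^2$ & $c_0^{-2}$ & $a_0$
\end{tabular}
\end{center}
The quantity $\delta$ is bounded away from zero in Scenarios I, III and IV, and $\sigma$ is bounded away from zero in Scenarios I and II.
In each row, \eqref{eq:standing} thus holds with a fixed $\Lambda$ for small $\eps$ and bounded $\gamma_1,\gamma_2$, and
\begin{equation}\label{eq:errors}
e_1\leq C\eps,\qquad e_2\leq C(\eps+|\gamma_1|+|\gamma_2|).
\end{equation}
Since $\Re a_0=3+1/(9+4c_u^2)$, we always have $\Re b_*>0$. In Scenario IV, this is \eqref{eq:super}.
In the first three rows, (H) holds by Lemma \ref{lem:het}.
Theorem \ref{thm:general} therefore gives the precise form of Theorem \ref{thm:main1}.

\begin{theorem}\label{thm:A}
Let $c^0\neq c_u$ and consider Scenario I, Scenario III, or Scenario IV with \eqref{eq:super}.
There are $\eps_0,\gamma^*>0$ such that, for $0<\eps<\eps_0$ and $|\gamma_1|,|\gamma_2|<\gamma^*$, the system \eqref{eq:sys} has a family of modulating traveling fronts with speed $c$, reversed if $c<3c_u$.
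Up to shifts, they satisfy \eqref{eq:expansion} with $e_1=\cO(\eps)$ and $\mu=\eps^2/(c-3c_u)$.
\end{theorem}

\begin{remark}
In Scenarios I and IV, we have $1/\tau=\cO(\eps)$, so Remark \ref{rem:local} makes the leading order explicit through \eqref{eq:explicit}.
Also, the coupling need not be small there.
For any fixed $\gamma_1,\gamma_2$, respectively $\gamma_1,\gamma_2^0$, one can choose $b_*=\lim_{\eps\to0}b$, and Theorem \ref{thm:general} applies as soon as $\Re b_*>0$.
\end{remark}

\begin{remark}\label{rem:IV}
In Scenario IV, \cite[Theorem 4.11]{Hil22} assumes $\gamma_2^0>-c_0\Re a_0/3$.
This condition is derived there for $c_0>0$, and in that case it implies \eqref{eq:super}.
For $c_0<0$, neither this inequality nor its variant in \cite[Remark 4.12]{Hil22} bounds $\gamma_2^0/c_0$ from below, which appears to be a sign slip.
Such a bound is necessary.
The orbit in that theorem emanates from a non-trivial equilibrium of the slow flow, and for $\gamma_1=0$ this equilibrium satisfies $\alpha_0=(\Re a_0+2\gamma_2^0/c_0)|A|^2$.
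Thus \eqref{eq:super} covers every case in which the statement can hold.
\end{remark}

\subsection{Scenarios II and V}

Here $X=\eps\xi/c_0$. In the variable $\hat\xi=\eps\xi$, equation \eqref{eq:GL} becomes
\[
(4+3ic_u)\partial_{\hat\xi}^2A+c_0\partial_{\hat\xi}A+(\alpha_0+i\omega_*)A-a_0|A|^2A=0.
\]
This is the reduced equation of \cite[Section 4.2]{Hil22} for $\gamma_1=\gamma_2=0$.
For $c_0>0$, the assumptions (A1) and (A2) made there include that its origin is a hyperbolic sink and that a heteroclinic orbit leads from $r_*$ to the origin.
They therefore imply (H) for $(c_0^{-2},a_0)$, a condition that does not depend on the sign of $c_0$.
The following is the precise form of Theorem \ref{thm:main2}.

\begin{theorem}\label{thm:B}
Let $c_u\neq0$, consider Scenario II or V, and assume that $(c_0^{-2},a_0)$ satisfies \textup{(H)}.
Then the conclusion of Theorem \ref{thm:A} holds, with $\mu=\eps/c_0$.
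Moreover, $(c_0^{-2},a_0)$ satisfies \textup{(H)} for all sufficiently large $|c_0|$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:general} and \eqref{eq:errors}.
For the second, let $\cF_*^{s}$ denote the map $\cF_*$ with $\nu_*=s$ and $b_*=a_0$.
By the first estimate in \eqref{eq:P},
\[
\big|(1-\lambda-sd\lambda^2)^{-1}-(1-\lambda)^{-1}\big|\leq Cs\quad\text{on }S.
\]
Hence $\cF_*^s=\cF_*^0+\OL(s)$, and Lemma \ref{lem:persist} gives a zero of $\cF_*^s$ for small $s$.
The corresponding amplitude satisfies $A,A'\in E$ and $A(-\infty)\neq0$.
As in the proof of Theorem \ref{thm:general}, the limit $X\to-\infty$ forces $\omega=\omega_*$ and $|A(-\infty)|=r_*$.
A rotation of $A$ is then the orbit required in (H).
The roots of $sd\lambda^2+\lambda+\beta$ are $-\beta+\cO(s)$ and $-1/(sd)+\cO(1)$, and both have negative real part for small $s>0$.
\end{proof}

\begin{remark}
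For $\gamma_1=\gamma_2=0$, the periodic wave behind the front has
\[
r^2=\frac{(9+4c_u^2)\alpha_0}{4(7+3c_u^2)},\qquad \omega_\het=-\frac{c_u\alpha_0}{6(7+3c_u^2)},
\]
in agreement with \cite[Lemma 2.1]{Hil22}.
Some other leading-order formulas differ from those printed in the arXiv version of \cite{Hil22}.
We obtain $\Re(Ae^{ip})$ in place of $\Re(A)\cos p$, the mean $-2\gamma_2|A|^2/(c+c_v)$ in Scenarios I and II, and the full derivative $(|A|^2)'$ in the $B$-equation of Scenarios III and IV.
The last two can be checked by averaging \eqref{eq:V} over $p$ and integrating once in $X$, which leads to \eqref{eq:ampB}.
\end{remark}

\end{document}
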